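# The Topological Collapse for Spatial Databases in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that arithmetic does not help first-order logic to express topological properties of spatial data. Consider a first-order sentence over $\langle\mathbb R,<,+,\times\rangle$ that speaks about finitely many semi-algebraic subsets of $\mathbb R^n$. If it is invariant under homeomorphisms of $\mathbb R^n$, then it is equivalent to a sentence that uses only $<$. This was known for a single closed set in the plane. We prove it in every dimension, for any number of sets, closed or not.

The result follows from a lifting theorem: whenever an expansion of the real field has the natural generic collapse on finite databases, it has the topological collapse on semi-linear, on semi-algebraic, and on all o-minimal databases. In particular, this holds for every expansion of finite VC-dimension. We also characterize the first-order definable topological queries by the types of certain finite nested words.

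**Keywords:** Constraint Databases, Topological Queries, Collapse Results, O-Minimality, Ehrenfeucht–Fraïssé Games

## 1 Introduction

A spatial database consists of finitely many subsets of $\mathbb R^n$, usually described by linear or polynomial inequalities. The standard language for querying it is first-order logic over the real field [KLP00]. Often only the topology of the data matters, so that the answer to a query should not change when a homeomorphism of $\mathbb R^n$ is applied. Such queries are called *topological*. The ordering of $\mathbb R$ already determines the topology of $\mathbb R^n$. It is therefore natural to ask whether addition and multiplication contribute anything to the definition of topological queries.

For finite databases, the corresponding question is answered by the *natural generic collapse* [BDLW98, BB00]. Belegradek, Stolboushkin, and Taitslin [BST99] lifted this collapse to databases defined by finitely many order constraints. Schweikardt [Sch02] developed a game approach to collapse results and proved a lifting theorem for databases defined by infinitely many order constraints. All these databases are essentially unions of cells of a rectangular grid. At the end of [Sch02], she asks whether suitable encodings of spatial data can turn such results into collapse results for topological queries.

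The strongest topological collapse that we know of is due to Benedikt, Kuijpers, Löding, Van den Bussche, and Wilke [BKLVW06]. It concerns one closed semi-algebraic set in the plane. Its proof rests on a classification that already fails for several planar sets [GS02].

The present paper removes these restrictions. We prove the topological collapse for any number of semi-algebraic sets in any dimension, and more generally for sets definable in o-minimal expansions of the real field.

The difficulty is as follows. A triangulation encodes a spatial database by a finite one. But first-order logic cannot recover a triangulation from the database, since it cannot follow a curve from one end to the other. We need a finite encoding that is rich enough for first-order formulas to rebuild the database from it, up to homeomorphism. At the same time, it must be so poor that its first-order properties can be read off the original database with the ordering alone. We construct such an encoding by sweeping through the space $n+1$ times, each sweep much finer than the previous one.

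Section 2 fixes notation, and Section 3 discusses earlier work and states our results. Section 4 describes a database by labelled boxes. Section 5 introduces finite *samples* and shows that the ordering suffices to determine the type of a suitable sample. Section 6 turns a sample into a finite *picture* and rebuilds the database from it. Section 7 shows, by an Ehrenfeucht–Fraïssé game, that the type of the sample determines the type of the picture. Section 8 combines these steps, and Section 9 lists open questions.

## 2 Basic Notations

We fix $n\ge1$ and a finite set $\tau$ of $n$-ary relation symbols. We write $[N]:=\{1,\dots,N\}$ and $Q:=[0,1]^n$. Interiors and closures of subsets of $Q$ are taken relative to $Q$. Distances and diameters refer to the maximum norm. The *facets* of $Q$ are its $2n$ subsets $\{x_i=0\}$ and $\{x_i=1\}$. "PL" stands for piecewise linear.

We write $\mathfrak A\approx_k\mathfrak B$ if the duplicator wins the $k$-round Ehrenfeucht–Fraïssé game on $\mathfrak A$ and $\mathfrak B$. Equivalently, the two structures satisfy the same sentences of quantifier depth at most $k$ [EF99]. The classes of $\approx_k$ are called *$k$-types*. A finite relational signature has finitely many of them.

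Words are regarded as labelled linear orders. A finite monoid is *aperiodic* if there is an integer $\omega\ge1$ with $x^\omega=x^{\omega+1}$ for all $x$. We use two classical facts.

* **(W1)** The $k$-types of words over a finite alphabet form a finite aperiodic monoid under concatenation. Morphisms of free monoids preserve $\approx_k$.
* **(W2)** If $M$ is a finite aperiodic monoid and $x\in M$, then the set of words over the alphabet $M$ whose product is $x$ is first-order definable [Sch65, MP71].

An expansion of the real field is *o-minimal* if every subset of $\mathbb R$ definable with parameters is a finite union of points and intervals. We use cell decomposition, the monotonicity theorem, and curve selection for such structures [vdD98]. We also need the following.

**2.1 Theorem (Hardt triviality; see [vdD98, Chapter 9]).** *In an o-minimal expansion of the real field, let $f:X\to Y$ be definable and continuous, and let $X_1,\dots,X_q\subseteq X$ be definable. Then $Y$ has a finite partition into definable sets $C$ with the following property. For each $y\in C$ there is a homeomorphism $C\times f^{-1}(y)\to f^{-1}(C)$ that commutes with the projections to $C$, sends $(y,x)$ to $x$, and maps $C\times(f^{-1}(y)\cap X_j)$ onto $f^{-1}(C)\cap X_j$ for every $j$.*

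## 3 Collapse Results for Topological Queries

### 3.1 Spatial Databases and Queries

A *spatial database* $\mathcal A$ assigns a set $R^{\mathcal A}\subseteq\mathbb R^n$ to each $R\in\tau$. It is *semi-linear*, respectively *semi-algebraic*, if these sets are Boolean combinations of solution sets of linear, respectively polynomial, inequalities with real coefficients. It is *tame* if all its sets are definable in one o-minimal expansion of the real field. This expansion may depend on $\mathcal A$. Semi-algebraic databases are tame.

A *context structure* is an expansion $\mathcal R$ of $\langle\mathbb R,<,+,\times\rangle$. Sentences of $\mathrm{FO}(\mathcal R,\tau)$ may use the predicates of $\mathcal R$ and of $\tau$. Sentences of $\mathrm{FO}(<,\tau)$ may use only $<$ and $\tau$. In both cases the quantifiers range over $\mathbb R$.

**3.1 Definition (Topological query).** We write $\mathcal A\cong\mathcal B$ if an orientation-preserving homeomorphism of $\mathbb R^n$ maps $R^{\mathcal A}$ onto $R^{\mathcal B}$ for every $R\in\tau$. A Boolean query, or a sentence, is *topological on* a class $\mathscr C$ if it gives the same answer on any $\mathcal A,\mathcal B\in\mathscr C$ with $\mathcal A\cong\mathcal B$.

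Queries that are invariant under all homeomorphisms are a special case.

### 3.2 Known Collapse Results

**3.2 Definition (Collapse on finite databases).** A context structure $\mathcal R$ *has the collapse on finite databases* if the following holds. For every finite relational signature $\tau'$ and every $\mathrm{FO}(\mathcal R,\tau')$-sentence $\varphi^*$ there is an $\mathrm{FO}(<,\tau')$-sentence $\psi$ such that every finite ordered $\tau'$-structure $\mathcal D$, each of whose elements occurs in a $\tau'$-relation, has a strictly increasing embedding $\alpha$ into $\mathbb R$ with
$$\langle\mathcal R,\alpha(\mathcal D)\rangle\models\varphi^*\quad\text{iff}\quad\mathcal D\models\psi .$$

This is the natural generic collapse as formulated in [Sch02, Section 3.3]. There, $\psi$ must agree with $\varphi^*$ on all $\mathcal D$ for which the truth of $\varphi^*$ is independent of $\alpha$. For any other $\mathcal D$ both truth values occur, so a suitable $\alpha$ exists anyway.

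**3.3 Theorem ([BDLW98, BL00, BB00]; see [Sch02, Section 3.3]).** *Every o-minimal context structure has the collapse on finite databases. More generally, so does every context structure of finite VC-dimension, that is, every one in which each definable family of sets has finite VC-dimension.*

For spatial data, Kuijpers, Paredaens, and Van den Bussche [KPV00] determined when two closed semi-algebraic planar sets satisfy the same topological sentences. The answer depends only on the *cones* that describe the sets around their points. Kuijpers and Van den Bussche [KV99] introduced a logic that speaks about these cones, and showed that it captures the topological first-order queries on a restricted class of closed planar sets. Benedikt et al. [BKLVW06] extended this to all closed semi-algebraic planar sets. Since cones can be described using $<$ alone, this gives the topological collapse for one such set.

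Grohe and Segoufin [GS02] studied topological queries with various amounts of arithmetic on databases consisting of several planar sets. They showed that cones no longer suffice there, and they obtained a combinatorial characterization for *regular* databases, which have no singular points. To our knowledge, the collapse has remained open for general planar databases and in every dimension $n\ge3$.

### 3.3 The Results of this Paper

Our main theorem applies to all sentences, topological or not.

**3.4 Theorem (Lifting from finite to spatial databases).** *Let $\mathcal R$ have the collapse on finite databases. For every $\mathrm{FO}(\mathcal R,\tau)$-sentence $\varphi$ there is an $\mathrm{FO}(<,\tau)$-sentence $\varphi'$ such that for every tame database $\mathcal A$ there is a semi-linear database $\mathcal B\cong\mathcal A$ with*
$$\mathcal A\models\varphi'\quad\text{iff}\quad\mathcal B\models\varphi .$$

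**3.5 Corollary (Topological collapse).** *Let $\mathcal R$ have the collapse on finite databases. For instance, $\mathcal R$ may be the real field, the real exponential field, or any context structure of finite VC-dimension. Let $\mathscr C$ be a class of tame databases that contains all semi-linear ones.*

*Then every $\mathrm{FO}(\mathcal R,\tau)$-sentence that is topological on $\mathscr C$ is equivalent on $\mathscr C$ to an $\mathrm{FO}(<,\tau)$-sentence. The latter can be chosen to be topological on all tame databases.*

**Proof.** Let $\varphi$ be topological on $\mathscr C$, and take $\varphi'$ from Theorem 3.4. If $\mathcal A\in\mathscr C$, then $\varphi$ has the same value on $\mathcal A$ as on the associated $\mathcal B$. Hence $\varphi$ and $\varphi'$ agree on $\mathcal A$. If $\mathcal A_1\cong\mathcal A_2$ are tame, then the associated databases satisfy $\mathcal B_1\cong\mathcal B_2$ and belong to $\mathscr C$. Hence $\varphi'$ has the same value on $\mathcal A_1$ and $\mathcal A_2$. ∎

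The corollary extends to queries that return a subset of $\mathbb R^n$ and commute with homeomorphisms: represent the output point by an additional singleton relation.

Some hypothesis on $\mathcal R$ is necessary. In $\langle\mathbb R,<,+,\times,\mathbb Z\rangle$ one can say that a set is finite and of even size, which is impossible with $<$ alone.

Several ingredients of our proof are classical. Transferring a collapse along a first-order interpretation is the lifting method of [BST99, KV99, Sch02]. Semi-linear copies of semi-algebraic sets were built by coning inside boxes in [GKV06], using a logic with transitive closure. Our tagged partitions, and the argument for their existence, come from Cousin's lemma in the theory of the gauge integral. We extend homeomorphisms by Alexander's coning trick (see [RS72]), and Lemma 7.1 is a locality argument in the style of Hanf and Gaifman (see [EF99]). What is new is an encoding that has both properties described in the introduction.

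## 4 How to Describe a Database by Labelled Boxes

Let $\mathcal A$ be tame. Let $\theta:(0,1)\to\mathbb R$ be the increasing bijection $\theta(x):=y/(1-|y|)$, where $y=2x-1$. We replace $\mathcal A$ by a colouring $\chi$ of $Q$ with finitely many colours:

* for $p\in(0,1)^n$, the colour $\chi(p)$ is the set of all $R$ with $(\theta(p_1),\dots,\theta(p_n))\in R^{\mathcal A}$;
* for any other $p$, the colour $\chi(p)$ is the set of facets containing $p$.

The structure $\langle[0,1],<,\chi\rangle$ is a copy of $\langle\mathbb R,<,\mathcal A\rangle$ with two endpoints added. Sentences about it therefore translate into $\mathrm{FO}(<,\tau)$-sentences about $\mathcal A$.

### 4.1 Small Boxes Are Cones

A *side* is a nonempty set of one of the forms
$$\{a\},\quad(a,b),\quad[0,b),\quad(a,1],\quad[0,1],\qquad\text{with }a,b\in(0,1).$$
A *box* $u=u_1\times\dots\times u_n$ is a product of sides. Its *frontier* is $\partial u:=\bar u\setminus u$. The box is *proper* if no side is $[0,1]$.

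The *centre* $z_u$ of a proper box has coordinate $a$, $\frac{a+b}2$, $0$, or $1$, according to the form of the corresponding side. The set $\bar u$ is the cone over $\partial u$ with apex $z_u$: every other point of $\bar u$ is uniquely of the form $(1-\lambda)z_u+\lambda y$ with $y\in\partial u$ and $0<\lambda\le1$. If $\bar u$ meets a facet, then $z_u$ lies on that facet.

**4.1 Definition (Conical box).** A proper box $u$ is *conical at* $p\in u$ if there is a homeomorphism $g$ of $\bar u$ that fixes $\partial u$ pointwise, sends $z_u$ to $p$, and satisfies
$$\chi\big(g((1-\lambda)z_u+\lambda y)\big)=\chi(y)\qquad(y\in\partial u,\ 0<\lambda\le1).$$
Let $\delta(p)$ be the supremum of all $d\ge0$ such that

* every facet not containing $p$ has distance at least $d$ from $p$, and
* every proper box $u\ni p$ with $\operatorname{diam}u<d$ is conical at $p$.

The next lemma is a form of the local conic structure theorem. It is important that it places no restriction on the proportions of the box.

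**4.2 Lemma.** *The function $\delta$ is everywhere positive, and it is definable with parameters in $\langle\mathbb R,<,+,\times,\chi\rangle$.*

**Proof.** Fix the forms of the $n$ sides, so that boxes are parametrized by their endpoints. Apply Theorem 2.1 to the projection $(p,u,x)\mapsto(p,u)$, where $p\in u$ and $x\in\bar u$. Distinguish the subsets given by $x=p$, by $x\in\partial u$, and by each colour of $x$.

If $(p,u)$ and $(p',u')$ lie in the same piece, then some homeomorphism $e:\bar u\to\bar u'$ respects these subsets. Let $e'$ be the conical extension of $e^{-1}|_{\partial u'}$ to a map $\bar u'\to\bar u$. If $g$ shows that $u$ is conical at $p$, then $e\circ g\circ e'$ shows that $u'$ is conical at $p'$. So the conical pairs form a union of pieces, and $\delta$ is definable.

Suppose that $\delta(p)=0$. Then there are arbitrarily small boxes $u\ni p$ that are not conical at $p$. We may assume that their sides have fixed forms, and that they meet only facets containing $p$. Such a box is described by the positive distances $\varepsilon_1,\dots,\varepsilon_q$ from the coordinates of $p$ to the open ends of its sides. Here $q\ge1$, because the box $\{p\}$ is conical.

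Curve selection gives a continuous definable family $u^t$, $0<t\le t_0$, of such non-conical boxes with all $\varepsilon_j(t)\to0$ as $t\to0$. By the monotonicity theorem we may assume that every $\varepsilon_j$ is strictly increasing. Put $u^0:=\{p\}$. For $x\in\overline{u^{t_0}}$ let $\rho(x)$ be the least $t$ with $x\in\overline{u^t}$. The function $\rho$ is definable and continuous. Its fibres are $\rho^{-1}(0)=\{p\}$ and $\rho^{-1}(t)=\partial u^t$ for $t>0$.

By Theorem 2.1, $\rho$ is trivial over some interval $(0,t_1]$, compatibly with the colours. The resulting homeomorphism
$$(0,t_1]\times\partial u^{t_1}\longrightarrow\overline{u^{t_1}}\setminus\{p\}$$
extends to the cone over $\partial u^{t_1}$ by sending the apex to $p$. Thus $u^{t_1}$ is conical at $p$, a contradiction. ∎

### 4.2 Box Complexes

A *box complex* $K$ on a closed set $X\subseteq Q$ is a finite partition of $X$ into boxes, called *cells*, such that the frontier of every cell is a union of cells. It is *proper* if all its cells are proper. We call $v$ a *face* of $u$, and write $v\le u$, if $v\subseteq\bar u$. Every chain of this partial order has at most $n+1$ elements. For a set $Y$, let $K[Y]$ be the set of cells contained in $Y$.

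Let $|K|$ be the simplicial complex whose simplices are the chains of $K$. A point $x\in|K|$ is a formal convex combination, with positive weights, of the cells of a chain. We write $\min x$ for the least of these cells. The subcomplex $|K[\bar u]|$ is the cone over $|K[\partial u]|$ with apex $u$.

Suppose that $K$ is proper. The *barycentric map* sends each vertex $u$ to $z_u$ and is linear on simplices. By induction on the dimension of the cells, it is a PL homeomorphism $|K|\to X$ that takes $|K[\bar u]|$ onto $\bar u$.

We say that $x\in|K|$ *lies on* a facet $F$ if $\min x$ meets $F$. A map *respects facets* if each point lies on exactly the same facets as its image. The barycentric map respects facets.

**4.3 Definition (Faithful labelling).** Let $K$ be a proper box complex on $Q$. A map $\mathrm{lab}$ from cells to colours is *faithful* if every cell $u$ contains a point $q$ with $\chi(q)=\mathrm{lab}(u)$ and $\operatorname{diam}u<\delta(q)$.

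**4.4 Lemma.** *If $\mathrm{lab}$ is faithful, there is a homeomorphism $G:|K|\to Q$ that respects facets and satisfies $\chi(G(x))=\mathrm{lab}(\min x)$ for all $x$.*

**Proof.** We treat the cells in order of increasing dimension. Suppose that $G$ already maps $|K[\partial u]|$ onto $\partial u$. Take $q\in u$ from Definition 4.3, and let $g$ show that $u$ is conical at $q$. Put $G(u):=q$ and
$$G((1-\lambda)u+\lambda x):=g\big((1-\lambda)z_u+\lambda G(x)\big)\qquad(x\in|K[\partial u]|).$$
This extends $G$ to a homeomorphism $|K[\bar u]|\to\bar u$ with the required colours.

By the definition of $\delta$, the colour $\mathrm{lab}(u)$ records exactly the facets that $u$ meets. Hence $G$ respects facets. ∎

## 5 How to Sample a Database Using the Ordering Alone

### 5.1 Samples and Their Types

**5.1 Definition (Brick partition).** A *tagged partition* of $[0,1]$ consists of numbers $0=a_0<\dots<a_q=1$, with $q\ge2$, and a *tag* $c_j$ for each interval $[a_{j-1},a_j]$. We require $c_1=0$, $c_q=1$, and $a_{j-1}<c_j<a_j$ for all other $j$.

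A *brick partition* of $[0,1]^d$ consists of a tagged partition of the first coordinate and, for each of its intervals, a brick partition of the remaining $d-1$ coordinates. For $d=0$ there is a single trivial brick.

Thus each *brick* is a product $b=\prod_i[l_i,r_i]$ together with a tag $p=(p_1,\dots,p_d)$. We identify it with the tuple of all $l_i,p_i,r_i$, and we list the bricks lexicographically. The numbers $l_i,r_i$ other than $0$ and $1$ are the *$i$-cuts* of the partition. For a positive function $\gamma$, the partition is *$\gamma$-fine* if $\operatorname{diam}b<\gamma(p)$ for each brick $b$ with tag $p$.

By Lemma 4.2, the structure $\mathcal S:=\langle\mathbb R,<,+,\times,\chi,\delta\rangle$ is o-minimal. Call a tuple of reals *generic* if it is an interior point of every set that contains it and is definable in $\mathcal S$ without parameters. From now on, $m:=n+1$.

**5.2 Definition (Sample).** A *sample* of $\mathcal A$ consists of a point $o\in(0,1)^n$ and brick partitions $P_1,\dots,P_m$ of $Q$. The $i$-cuts of $P_s$ are said to be *of stage $s$*, and $o_i$ is the only $i$-cut of stage $0$. We require:

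* **(S1)** Every $P_s$ is $\delta$-fine.
* **(S2)** If an $i$-cut of a stage below $s$ lies in the interval $[l_i,r_i]$ of a brick of $P_s$, then it equals the coordinate $p_i$ of the tag of that brick.
* **(S3)** For nonempty $J\subseteq[n]$, every tuple $(a_i)_{i\in J}$ in which each $a_i$ is an $i$-cut of some stage is generic.

By (S2), different stages have no $i$-cut in common.

The *entry* of a tuple $(b_1,\dots,b_m)\in P_1\times\dots\times P_m$ records

* the colours of the $m$ tags, and
* for each $i$, the order type of $0,1,o_i$ and the endpoints $l_i,r_i$ of the $m$ bricks.

There are finitely many possible entries. Given $k$, let $\nu_m(b_1,\dots,b_m)$ be the entry. For $s=m,\dots,1$ put
$$\nu_{s-1}(b_1,\dots,b_{s-1}):=\text{the $k$-type of the word }\big(\nu_s(b_1,\dots,b_{s-1},b)\big)_{b\in P_s}.$$
We call $\nu_0$ the *nested $k$-type* of the sample.

An *order-definable function* associates with each tame colouring $\chi$ a function from $[0,1]^q$ to a fixed finite set. The preimage of each value must be defined in $\langle[0,1],<,\chi\rangle$ by a first-order formula that does not depend on $\chi$. We allow $q=0$.

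**5.3 Proposition.** *For every $k$ there is an order-definable function $\nu$ without arguments such that every tame database $\mathcal A$ has a sample whose nested $k$-type is the value of $\nu$ on $\mathcal A$.*

We do not claim that $\delta$ can be defined from the ordering. This is unnecessary, because the next lemma works for *every* fineness requirement.

### 5.2 Products over Fine Partitions

**5.4 Lemma.** *Let $f(\bar a,b)$ be an order-definable function with values in a finite aperiodic monoid, where $b$ consists of the $3d$ variables for a brick in $[0,1]^d$. There is an order-definable function $\hat f(\bar a)$ with the following property.*

*Let $\chi$ be tame, let $E$ be a finite set of tuples $\bar a$, let $\gamma$ be a positive function on $[0,1]^d$, and let $D_1,\dots,D_d$ be dense subsets of $(0,1)$. Then there is a $\gamma$-fine brick partition $P$, with all $i$-cuts in $D_i$, such that*
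$$\prod_{b\in P}f(\bar a,b)=\hat f(\bar a)\qquad\text{for all }\bar a\in E.$$

**Proof.** We use induction on $d$, the case $d=0$ being trivial. Write $b=(l,c,r,b')$, where $b'$ is a brick in the last $d-1$ coordinates.

*Step 1: Defining $\hat f$.* Put
$$f'(\bar a,c,b'):=\lim_{l\uparrow c}\ \lim_{r\downarrow c}\ f(\bar a,l,c,r,b').$$
For $c=0$ we set $l=0$ instead of taking the limit in $l$. For $c=1$ we set $r=1$ instead of taking the limit in $r$. By o-minimality, a definable function of one variable with finitely many values is piecewise constant. So the limits exist, and $f'$ is order-definable.

Apply the induction hypothesis to $f'$, with parameters $(\bar a,c)$, and call the resulting function $g(\bar a,c)$. Let $0=z_0<\dots<z_q=1$ consist of $0$, $1$, and the points at which $g(\bar a,\cdot)$ is not locally constant. Let $y_j$ be its value on $(z_{j-1},z_j)$. Define
$$\hat f(\bar a):=g(\bar a,z_0)\,y_1^\omega\,g(\bar a,z_1)\cdots y_q^\omega\,g(\bar a,z_q).$$
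The finite set $\{z_0,\dots,z_q\}$ and the factors attached to its elements are uniformly definable from $\bar a$. By (W2), $\hat f$ is order-definable.

*Step 2: Good intervals.* Let $\chi,E,\gamma$ and the $D_i$ be given. For each $c\in[0,1]$, the induction hypothesis provides a $\gamma(c,\cdot)$-fine partition $P^c$, with cuts in $D_2,\dots,D_d$, such that
$$\prod_{b'\in P^c}f'(\bar a,c,b')=g(\bar a,c)\qquad(\bar a\in E).$$
Choose a finite set $Z$ that contains, for each $\bar a\in E$, all the points $z_j$ and at least $\omega$ points of each interval $(z_{j-1},z_j)$. Call a triple $(l,c,r)$ *good* if

* $f(\bar a,l,c,r,b')=f'(\bar a,c,b')$ for all $\bar a\in E$ and $b'\in P^c$,
* $r-l<\gamma(c,p')$ for every tag $p'$ of $P^c$, and
* $[l,r]\cap Z\subseteq\{c\}$.

For fixed $c$ these are finitely many conditions. Hence, if $0<c<1$, then for all $l<c$ close enough to $c$, and all $r>c$ close enough to $c$ (depending on $l$), the triple is good. Likewise, $(0,0,r)$ is good for all small $r>0$, and $(l,1,1)$ is good for all $l<1$ close enough to $1$.

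*Step 3: A partition into good intervals.* Call $r\in D_1$ *reachable* if $[0,r]$ can be divided into intervals of the kinds just described, with division points in $D_1$ and first tag $0$. Small elements of $D_1$ are reachable. There is no largest reachable point, since the last endpoint can always be increased a little.

Let $c$ be the supremum of the reachable points. Then there are reachable points $l<c$ arbitrarily close to $c$. If $c<1$, one more good interval, with tag $c$, gives a reachable point beyond $c$. Therefore $c=1$, and a final good interval with tag $1$ completes a tagged partition of $[0,1]$.

Above the interval with tag $c_j$ we use $P^{c_j}$. The resulting brick partition is $\gamma$-fine, and its product is $\prod_j g(\bar a,c_j)$. Every point of $Z$ is one of the tags $c_j$. By aperiodicity, the product equals $\hat f(\bar a)$. ∎

**Proof of Proposition 5.3.** The entry is an order-definable function $f_m(o,b_1,\dots,b_m)$. Given $f_s$, regard its values as one-letter words, and hence as elements of the monoid of $k$-types from (W1). Let $f_{s-1}(o,b_1,\dots,b_{s-1})$ be the function $\hat f_s$ from Lemma 5.4. Finally, put
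$$\nu:=\lim_{o_1\downarrow0}\cdots\lim_{o_n\downarrow0}f_0(o).$$

Now let $\mathcal A$ be tame. Only countably many sets are definable in $\mathcal S$ without parameters. By cell decomposition, the boundary of each has measure zero. Let each of $D_1,\dots,D_n$ consist of countably many random points of $(0,1)$, all chosen uniformly and independently. Almost surely, these sets are dense and every tuple with at most one point from each $D_i$ is generic. Fix such sets.

Choose $o\in D_1\times\dots\times D_n$ with $f_0(o)=\nu$. Then choose $P_1,\dots,P_m$ in this order. To obtain $P_s$, apply Lemma 5.4 to $f_s$ with $E:=\{o\}\times P_1\times\dots\times P_{s-1}$. As $\gamma(p)$ take the minimum of $\delta(p)$ and of all nonzero numbers $|p_i-a|$, where $a$ is an $i$-cut of an earlier stage.

Conditions (S1)–(S3) hold. Downward induction on $s$ gives $\nu_s=f_s(o,\cdot)$ on $P_1\times\dots\times P_s$. In particular $\nu_0=\nu$. ∎

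## 6 How to Rebuild a Database from a Sample

The idea is to lay the bricks of each partition one at a time. Between two bricks, we let the region already covered grow slightly for many steps. This leaves thin layers between the bricks, and the later partitions subdivide these layers. The boundary of the covered region always has bounded complexity, so a finite alphabet suffices to describe each step.

### 6.1 Sweeps and Pictures

A *staircase* is a finite, possibly empty, union of sets $[0,y]:=\prod_i[0,y_i]$ with $y\in(0,1]^n$. Its *corners* are its maximal points in the coordinatewise order. Its *$i$-cuts* are the $i$-th coordinates of its corners, other than $1$. A point $x$ is interior to a staircase iff some corner $y$ satisfies, for each $i$, either $x_i<y_i$ or $y_i=1$.

Let $P$ be a brick partition of $Q$ with bricks $b^1,\dots,b^N$. Put $U_j:=b^1\cup\dots\cup b^j$. If $b^j=\prod_i[l_i,r_i]$, then the lexicographic ordering gives
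$$U_{j-1}=\bigcup_{i:\,l_i>0}\big[0,(r_1,\dots,r_{i-1},l_i,1,\dots,1)\big],\qquad U_j=U_{j-1}\cup\big[0,(r_1,\dots,r_n)\big].\tag{1}$$
Thus both sets are staircases with at most $n+1$ corners, both are determined by $b^j$ alone, and their $i$-cuts are among $l_i,r_i$.

**6.1 Lemma.** *Let $1\le j<N$, and let $a$ be an $i$-cut of $U_j$. Either $b^j$ and $b^{j+1}$ agree in their first $i$ intervals, or $a$ is both the endpoint $r_i$ of $b^j$ and the endpoint $l_i$ of $b^{j+1}$.*

**Proof.** Let $h$ be the first coordinate in which the two bricks differ, and suppose $h\le i$. All left endpoints of $b^{j+1}$ after coordinate $h$ are $0$. Apply the first formula of (1) to $b^{j+1}$. It shows that $U_j$ can have an $i$-cut only if $h=i$, and that this cut is the endpoint $l_i$ of $b^{j+1}$. That number is the endpoint $r_i$ of $b^j$. ∎

Fix an integer $L\ge2$. The *sweep* of $P$ has $T:=2LN$ *steps*. Write a step as $t=2L(j-1)+e$ with $1\le e\le2L$. We call $b^j$ its *current brick* and $e$ its *phase*. Put
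$$W_t:=\begin{cases}U_{j-1}&\text{if }e\le L,\\ U_j&\text{if }e>L.\end{cases}$$
Also put $W_t:=\emptyset$ for $t\le0$ and $W_t:=Q$ for $t>T$. The step with phase $L+1$ is the *laying step* of $b^j$. An *$i$-block* is a maximal interval of steps whose current bricks agree in their first $i$ intervals.

Let $a$ be an $i$-cut of $W_t$. If $a$ is the endpoint $r_i$ of the current brick, its *anchor* $\beta(a,t)$ is the last step of the $i$-block containing $t$. If $a$ is the endpoint $l_i$, its anchor is the last step of the preceding $i$-block.

By Lemma 6.1, a cut of $U_j$ has the same anchor at all steps $t$ with $W_t=U_j$. If $|t-t'|\le3$, then $W_t,W_{t'}\in\{U_{j-1},U_j\}$ for a single $j$, so all anchors at these two steps can be computed from $b^j$. Consequently,
$$\text{for }|t-t'|\le3,\text{ the $i$-cuts of }W_t\text{ and }W_{t'}\text{ compare exactly as their anchors do.}\tag{2}$$

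A *$d$-dimensional picture* is a map from a set $[T_1]\times\dots\times[T_d]$ of *positions* to a finite alphabet. We regard it as a finite structure on the positions, equipped with

* the lexicographic order and the letter predicates,
* for each $s$, the relation "agree in the first $s$ coordinates", and
* for each $s$, the successor relation that adds $1$ to coordinate $s$ and leaves the others unchanged.

**6.2 Definition (Picture of a sample).** Given a sample and $L$, let $T_s$ and $W^s_t$ refer to the sweep of $P_s$. The *$L$-picture* of the sample has positions $[T_1]\times\dots\times[T_m]$. Its letter at $(t_1,\dots,t_m)$ records the following.

* **(P1)** The corners of all $W^s_{t_s+d}$ with $s\in[m]$ and $|d|\le2$, up to order type. That is, we list the corners of each of these staircases lexicographically. We record the lengths of the lists and, for each $i$, the order type of all their $i$-th coordinates together with $o_i$ and $1$.
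* **(P2)** For each $s$, whether $t_s$ is a laying step, and if so the colour of the tag of the current brick.
* **(P3)** For each $s$ and $i$, whether $t_s$ ends an $i$-block. Also, for each $i$-cut of $W^s_{t_s}$, whether it is the endpoint $l_i$ or the endpoint $r_i$ of the current brick.

The alphabet depends only on $n$ and $\tau$. Let $\tau'$ be the resulting signature, without the order.

**6.3 Proposition.** *There are $\mathrm{FO}(<,+,\times,\tau')$-formulas $\Phi_R(x_1,\dots,x_n)$, $R\in\tau$, with the following property. Let $\pi$ be the $L$-picture of a sample of a tame database $\mathcal A$, for any $L\ge2$. Let $\alpha$ be any strictly increasing embedding of $\pi$ into $\mathbb R$. Then, evaluated on $\alpha(\pi)$, the formulas $\Phi_R$ define a semi-linear database $\mathcal B\cong\mathcal A$.*

It is essential that the formulas do not depend on $L$. The proof occupies the rest of this section.

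### 6.2 The Box Complex of a Sample

Let $\varepsilon>0$ be less than a third of the distance between any two distinct numbers among $0$, $1$, and the $i$-cuts of all stages, for each $i$. We will decrease $\varepsilon$ further in Lemma 6.5.

First consider a single sweep. Obtain $V_t$ from $W_t$ by replacing each cut $a$ by $a+t\varepsilon/T$. Every corner of $W_{t-1}$ lies below a corner of $W_t$. Therefore
$$V_0=\emptyset,\qquad V_{t-1}\subseteq\operatorname{int}V_t,\qquad V_T=Q.\tag{3}$$

The *grid* of a family of staircases is the partition of $Q$ into boxes obtained by splitting each coordinate $i$ at all their $i$-cuts. Each of the staircases, and its interior, is a union of boxes of the grid. Let $\Pi$ consist of the following cells, for $t\in[T]$:

* the boxes of the grid of $V_{t-1},V_t$ that lie in $\operatorname{int}V_t\setminus V_{t-1}$;
* the boxes of the grid of $V_{t-1},V_t,V_{t+1}$ that lie in $\Sigma_t:=V_t\setminus\operatorname{int}V_t$.

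These cells are said to have *time* $t$. By (3), $\Pi$ is a partition of $Q$.

The closure of a cell of the first kind lies in the union of $\operatorname{int}V_t\setminus V_{t-1}$, $\Sigma_{t-1}$, and $\Sigma_t$. The grids used on the latter two sets refine the grid of the cell. The closure of a cell of the second kind lies in $\Sigma_t$. Thus $\Pi$ is a box complex, and the faces of a cell of time $t$ have time $t$ or $t-1$. This argument uses only (3).

A cell is *thin in direction $i$* if its $i$-th side lies in $[a,a+\varepsilon]$ for some $i$-cut $a$ of $P$. It is *thin* if it is thin in some direction, and *fat* otherwise. A proper face of any cell has a one-point side. Hence all faces of thin cells are thin.

**6.4 Lemma.** *The time of a fat cell $v$ is the laying step of a brick $b=\prod_i[l_i,r_i]$. The endpoints of $v_i$ lie in $[l_i,l_i+\varepsilon]$ and $[r_i,r_i+\varepsilon]$, with the endpoints $0$ and $1$ unchanged.*

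**Proof.** Let $t$ be the time of $v$. Since $v$ has no one-point side, it is open in $Q$. It is therefore of the first kind, because $\Sigma_t$ has empty interior.

Undoing the shifts of its endpoints gives an open box $v^0$ of the grid of $W_{t-1},W_t$. Choose a point of $v^0$ whose $i$-th coordinate is farther than $\varepsilon$ from all $i$-cuts of this grid, for every $i$. This point lies in $v\subseteq V_t\setminus V_{t-1}$, and hence in $W_t\setminus W_{t-1}$. So $v^0\subseteq W_t\setminus W_{t-1}$.

It follows that $t$ is the laying step of a brick $b\supseteq v^0$. The endpoints of $v^0_i$ are among $0,l_i,r_i,1$, so they must be $l_i$ and $r_i$. ∎

Let $\Pi_s$ be the complex just constructed for the sweep of $P_s$, and write $V^s_t$ for its staircases. We define partitions $K_0,\dots,K_m$ of $Q$ into proper boxes, each of which is either *active* or *finished*.

* $K_0$ is obtained by splitting each coordinate $i$ at $o_i$. All its $3^n$ cells are active.
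* $K_s$ keeps the finished cells of $K_{s-1}$. It replaces each active cell $u$ by the nonempty intersections $u\cap v$ with $v\in\Pi_s$.
* Such an intersection is active if $v$ is thin. If $v$ is fat, it is finished, and its label is the colour of the tag of the brick that Lemma 6.4 associates with $v$.

For boxes with $u\cap v\neq\emptyset$ we have $\overline{u\cap v}=\bar u\cap\bar v$. It follows by induction that each $K_s$ is a box complex in which all faces of active cells are active.

Every cell of $K_s$ has a unique *address* $(v^0,\dots,v^h)$, with $h\le s$. Here $v^0\in K_0$, $v^j\in\Pi_j$ for $j\ge1$, and the cell was formed as $v^0\cap\dots\cap v^h$. One cell is a face of another iff its address is at least as long and each component of the shorter address has the corresponding component of the longer address as a face.

**6.5 Lemma.** *All cells of $K_m$ are finished. If $\varepsilon$ is small enough, their labelling is faithful.*

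**Proof.** An active cell of $K_m$ would lie in $n+1$ thin cells from different stages. Two of them would be thin in the same direction $i$. This is impossible, since the intervals $[a,a+\varepsilon]$ for $i$-cuts of different stages are disjoint.

Now fix a brick $b$ of $P_s$, with tag $p$. Let $J$ be the set of those $i$ for which $p_i$ is an $i$-cut of an earlier stage. By (S1), there is a rational number $d$ with $\operatorname{diam}b<d<\delta(p)$. Choose a box $O\ni p$ that is open in $Q$, has rational endpoints, and satisfies $\bar O\subseteq\operatorname{int}b$. The set
$$X:=\{q\in O:\ \chi(q)=\chi(p),\ \delta(q)>d\}$$
contains $p$ and is definable in $\mathcal S$ without parameters. By (S3), its projection to the coordinates in $J$ contains a neighbourhood of $(p_i)_{i\in J}$. For $J=\emptyset$ this is trivial.

By Lemma 6.4 and (S2), all sufficiently small $\varepsilon$ have the following properties, for every fat cell $v$ associated with $b$.

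1. $O\subseteq v$ and $\operatorname{diam}v<d$.
2. If $a$ is an $i$-cut of an earlier stage and $[a,a+\varepsilon]$ meets $v_i$, then $a=p_i$.
3. Every tuple $(q_i)_{i\in J}$ with all $|q_i-p_i|\le2\varepsilon$ extends to a point of $X$.

There are finitely many bricks, so one $\varepsilon$ works for all of them.

Consider a finished cell $u\cap v$ formed from such a $v$. Every endpoint of $u_i$ other than $0$ and $1$ lies in $[a,a+\varepsilon]$ for an earlier $i$-cut $a$.

If $i\notin J$, then by property 2 no such endpoint lies in $v_i$. Since $u_i$ meets $v_i$, we get $v_i\subseteq u_i$. If $i\in J$, then all such endpoints in $v_i$ lie in $[p_i,p_i+\varepsilon]$. Since $u_i$ meets $v_i$, it contains a point $q_i$ within $2\varepsilon$ of $p_i$.

By property 3, these coordinates extend to a point $q\in X$. Then $q\in u\cap v$, the colour $\chi(q)$ is the label of $u\cap v$, and $\operatorname{diam}(u\cap v)<d<\delta(q)$. ∎

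### 6.3 The First-Order Interpretation

The picture does not say how cuts that occur at distant steps compare. So we cannot recover the actual positions of the cells. Instead, we give each active cell new coordinates of its own and fit the results together by coning.

**Proof of Proposition 6.3.** Throughout the proof, "definable" means definable over the real field from $\alpha(\pi)$, by a formula that depends only on $n$ and $\tau$. Applying $\theta^{-1}$, we regard the positions as numbers in $(0,1)$. Let $\kappa$ be the least distance between distinct numbers among the positions, $0$, and $1$. This number is definable.

*Step 1: The abstract complexes.* Within one sweep, shifted cuts compare first by their unshifted values and then by their steps. Cuts from different stages compare by their unshifted values. Thus (P1) determines the joint order type of the cuts of all $V^s_{t_s+d}$ with $|d|\le2$.

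Suppose a cell has address $(v^0,\dots,v^h)$, and $v^1,\dots,v^h$ have times $t_1,\dots,t_h$. We code it by the position $(t_1,\dots,t_h,1,\dots,1)$ and a bounded amount of further information. This information consists of $h$, $v^0$, and a description of the sides of each $v^j$ in terms of the cuts of $V^j_{t_j-1},V^j_{t_j},V^j_{t_j+1}$.

The letter at that position tells which descriptions give cells, which cells are active or finished, and what their labels are. In a face, each of the times stays the same or decreases by $1$. Hence the face relation is definable from the letters and the successor relations.

A point of $|K_s|$ is coded by at most $n+1$ cells and their weights. So we can quantify over the points of $|K_s|$.

*Step 2: Coordinates for an active cell.* Let $u$ be an active cell of $K_{s-1}$, with times $t_1,\dots,t_{s-1}$. We construct a definable PL homeomorphism $g_u$ from $|K_s[\bar u]|$ onto the closure of a proper box.

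Fix a coordinate $i$. The *marks* are $o_i$ and the $i$-cuts of all $V^j_{t_j+d}$ with $j<s$ and $|d|\le2$. Their number $c$ is bounded. The $i$-th side of every cell of $K_{s-1}[\bar u]$ has its endpoints among the marks, $0$, and $1$.

For a step $t$ of sweep $s$, let $\langle t\rangle\in(0,1)$ be the position $(t_1,\dots,t_{s-1},t,1,\dots,1)$. Define a map $\sigma$ that fixes $0$ and $1$ and sends the $\mu$-th smallest mark to $\mu/(c+1)$. If $x=a+t\varepsilon/T_s$ is an $i$-cut of $V^s_t$ with exactly $\mu$ marks below it, put
$$\sigma(x):=\frac{\mu+\langle\beta(a,t)\rangle+\kappa\langle t\rangle}{c+1}.$$
This is well defined, since $x$ determines $a$ and $t$ and is not a mark. The value is definable: $\mu$ is read from (P1), and the anchor is located using (P3) and the order.

The numbers $\langle\beta\rangle+\kappa\langle t\rangle$ lie in $(0,1)$, and they are ordered as the pairs $(\beta,t)$ are ordered lexicographically. Hence (2) yields:

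> $(*)$ For each $t$, the map $\sigma$ is strictly increasing on the set consisting of $0$, $1$, the marks, and the $i$-cuts of $V^s_{t-2},\dots,V^s_{t+1}$.

Do this in every coordinate, and apply $\sigma$ to corners of staircases and to endpoints of cells. By $(*)$, the staircases $\sigma V^s_t$ satisfy (3). They therefore define a box complex as in Section 6.2, and its cells are the boxes $\sigma v$ with $v\in\Pi_s$. In both complexes the faces of a cell of time $t$ have time $t$ or $t-1$. So $(*)$ shows that $v\mapsto\sigma v$ is an isomorphism of the face orders.

For $u'\in K_{s-1}[\bar u]$, property $(*)$ also shows that $u'\cap v\ne\emptyset$ iff $\sigma u'\cap\sigma v\neq\emptyset$. Consequently, the nonempty boxes $\sigma u'\cap\sigma v$ form a proper box complex on $\overline{\sigma u}$ that is isomorphic to $K_s[\bar u]$. Corresponding cells meet the same facets. The barycentric map of this complex gives a PL homeomorphism
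$$g_u:|K_s[\bar u]|\longrightarrow\overline{\sigma u}.$$
It respects facets, takes $|K_s[\partial u]|$ onto $\partial(\sigma u)$, and is definable uniformly in $u$.

*Step 3: Fitting the cells together.* For every $u\in K_{s-1}$, we now regard $|K_s[\bar u]|$ as a cone over $|K_s[\partial u]|$. If $u$ is finished, it is the cone with apex $u$. If $u$ is active, we pull back the cone structure of $\overline{\sigma u}$ along $g_u$. In either case, let $C_u(\lambda,x)$ denote the point with base point $x$ and radial coordinate $\lambda\in(0,1]$. The apex and the map $C_u$ are definable.

We define $H_s:|K_s|\to|K_{s-1}|$ on the sets $|K_s[\bar u]|$, in order of increasing dimension of $u\in K_{s-1}$. Send the apex to the vertex $u$, and put
$$H_s(C_u(\lambda,x)):=(1-\lambda)u+\lambda H_s(x)\qquad(x\in|K_s[\partial u]|).$$
For $\lambda=1$ this agrees with the values already defined. The cone on a PL homeomorphism is a PL homeomorphism, so $H_s$ is one. It is definable, because the recursion has depth at most $n+1$.

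The map $H_s$ also respects facets. Indeed, in each of the cones involved, the apex lies on a facet iff $u$ meets that facet, and any other point lies on it iff its base point does.

Let $H_0:|K_0|\to Q$ be the barycentric map of the copy of $K_0$ in which each $o_i$ is replaced by $\frac12$. Then
$$H:=H_0\circ H_1\circ\dots\circ H_m:\ |K_m|\longrightarrow Q$$
is a definable PL homeomorphism that respects facets.

*Step 4: The database.* Give the point $H(x)$ the colour $\mathrm{lab}(\min x)$. This colouring $\chi^*$ of $Q$ is definable, and its colour classes are semi-linear.

By Lemmas 6.5 and 4.4, the homeomorphism $H\circ G^{-1}$ of $Q$ carries $\chi$ to $\chi^*$ and maps each facet onto itself. Its straight-line homotopy to the identity keeps the boundary of the cube inside the boundary. Thus it has degree $1$ and preserves orientation.

Finally, transport $\chi^*$ from $(0,1)^n$ to $\mathbb R^n$ by the orientation-preserving homeomorphism
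$$x\longmapsto\frac{y}{1-\|y\|},\qquad y=(2x_1-1,\dots,2x_n-1).$$
This defines a database $\mathcal B\cong\mathcal A$. On each sector of $\mathbb R^n$ where $\|z\|=\pm z_i$, the inverse map is given by $y=z/(1\pm z_i)$. Linear inequalities in $y$ therefore become linear inequalities in $z$ on each sector, and $\mathcal B$ is semi-linear. ∎

## 7 How to Win the Game on Pictures

The successor relations of a picture connect different slices, whereas the nested type of a sample treats the slices separately. We show that this makes no difference once $L$ is large compared with the number of rounds.

Fix $k$, and put $w:=2^k$ and $k':=k+w$. Let $\pi$ be a picture of dimension $d\ge1$. Its *window* $\pi_t$ is the $(d-1)$-dimensional picture whose letter at $y$ is
$$\big(\pi(t-w,y),\dots,\pi(t+w,y)\big),$$
with blanks for positions that do not exist. A $0$-dimensional picture has a single position. Let $\mathrm{word}(\pi)$ be the word formed by the $k$-types of $\pi_1,\dots,\pi_{T_1}$.

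**7.1 Lemma.** *If $\mathrm{word}(\pi)\approx_{k'}\mathrm{word}(\pi')$, then $\pi\approx_k\pi'$.*

**Proof.** That two positions of a word differ by a given number of absolute value at most $w$ is expressible with quantifier depth $w$. So the duplicator can win the $k$-round game on the two words while also preserving all such differences. We call this the *word game*.

In the game on the pictures, she groups the chosen positions into *clusters*. Suppose that in round $j$ the spoiler chooses $(t,y)$ in $\pi$; the other case is symmetric. She first obtains an answer $t'$ to $t$ from the word game.

*Case 1: No earlier first coordinate is within distance $2^{k-j}$ of $t$.* She opens a new cluster with centres $t,t'$. The windows $\pi_t$ and $\pi'_{t'}$ have the same $k$-type. She starts a $k$-round game on them, which belongs to this cluster.

*Case 2: Some earlier first coordinate is within that distance.* She adds the new position to the cluster of that earlier position.

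In both cases she obtains an answer $y'$ to $y$ from the game of the cluster, and she plays $(t',y')$.

By induction, after round $j$ the first coordinates in different clusters are more than $2^{k-j}$ apart. Each first coordinate has distance less than $w$ from the centre of its cluster. The word game ensures that both statements hold in both pictures, with equal offsets from the centres.

At the end, positions in different clusters have first coordinates more than $1$ apart. The only relation that holds between them is the order, and the word game preserves it. Within a cluster, all relations and letters are determined by the offsets and by the atomic type of the chosen positions $y$ in the window at the centre. These are preserved as well, so the duplicator wins. ∎

**7.2 Lemma.** *Let $L=w+2$, and let $\pi$ be the $L$-picture of a sample. Consider the positions that differ from $(t_1,\dots,t_m)$ by at most $w$ in each coordinate. Which of them exist, and which letters they carry, is determined by the phases of $t_1,\dots,t_m$ and the entry of their current bricks.*

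**Proof.** Consider one sweep. Let $b^j=\prod_i[l_i,r_i]$ be the current brick of the given step. It is the first brick iff all $l_i=0$, and the last iff all $r_i=1$. This determines which positions exist.

At all steps within distance $w+2$, the staircase is $U_{j-1}$ or $U_j$, and the phase and the offset tell which. By (1), the entry thus determines (P1). The only laying step that can occur within distance $w$ is that of $b^j$, which settles (P2).

The brick $b^j$ is the first of its $i$-block iff $l_h=0$ for all $h>i$. It is the last iff $r_h=1$ for all $h>i$. So we know where nearby blocks end. Suppose a nearby step has a neighbour of $b^j$ as its current brick. If that neighbour is in the same $i$-block, it has the same endpoints $l_i,r_i$. Otherwise, Lemma 6.1 tells which of its endpoints an $i$-cut must be. This settles (P3). ∎

**7.3 Proposition.** *Let $L=w+2$. If two samples, possibly of different databases, have the same nested $k'$-type, then their $L$-pictures have the same $k$-type.*

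**Proof.** Let $\pi_{t_1\dots t_s}$ denote the result of taking $s$ windows in succession. Let $b_1,\dots,b_s$ be the current bricks of $t_1,\dots,t_s$, and form the functions $\nu_s$ using $k'$-types. We show by downward induction on $s$ that the $k$-type of $\pi_{t_1\dots t_s}$ is a function of $\nu_s(b_1,\dots,b_s)$ and the phases of $t_1,\dots,t_s$. This function does not depend on the sample or the database.

For $s=m$ this is Lemma 7.2. Suppose that it holds for $s$. Then $\mathrm{word}(\pi_{t_1\dots t_{s-1}})$ is obtained from the word
$$\big(\nu_s(b_1,\dots,b_{s-1},b)\big)_{b\in P_s}$$
by replacing each letter with a word of length $2L$. This morphism depends only on the phases of $t_1,\dots,t_{s-1}$. By (W1), these phases and $\nu_{s-1}(b_1,\dots,b_{s-1})$ determine the $k'$-type of the resulting word. By Lemma 7.1, they determine the $k$-type of $\pi_{t_1\dots t_{s-1}}$.

The case $s=0$ is the proposition. ∎

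## 8 How to Lift the Collapse

**Proof of Theorem 3.4.** Replace each symbol $R\in\tau$ in $\varphi$ by the formula $\Phi_R$ from Proposition 6.3. This gives an $\mathrm{FO}(\mathcal R,\tau')$-sentence $\varphi^*$. Let $\psi$ be the sentence that Definition 3.2 provides for $\varphi^*$, and let $k$ be its quantifier depth. Put $L:=2^k+2$ and $k':=k+2^k$.

Let $\pi$ be the $L$-picture of any sample of a tame database $\mathcal A$. Choose the embedding $\alpha$ according to Definition 3.2. Proposition 6.3 then gives a semi-linear database $\mathcal B\cong\mathcal A$ with
$$\pi\models\psi\quad\text{iff}\quad\langle\mathcal R,\alpha(\pi)\rangle\models\varphi^*\quad\text{iff}\quad\mathcal B\models\varphi.\tag{4}$$

By Proposition 7.3, there is a set $\mathcal N$ of nested $k'$-types such that the $L$-picture of a sample satisfies $\psi$ iff the nested $k'$-type of the sample lies in $\mathcal N$. Take $\nu$ from Proposition 5.3, applied to $k'$. Since $\nu$ is order-definable and has finitely many values, there is an $\mathrm{FO}(<,\tau)$-sentence $\varphi'$ expressing that $\nu\in\mathcal N$.

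Given $\mathcal A$, use the sample supplied by Proposition 5.3. Then $\mathcal A\models\varphi'$ iff the $L$-picture of this sample satisfies $\psi$. Together with (4), this proves the theorem. ∎

The same argument identifies the first-order definable queries among all topological ones.

**8.1 Theorem (Characterization).** *Let $\mathcal R$ and $\mathscr C$ be as in Corollary 3.5. For a query that is topological on $\mathscr C$, the following are equivalent.*

* *(a) It is definable on $\mathscr C$ in $\mathrm{FO}(\mathcal R,\tau)$.*
* *(b) There is a number $k'$ such that any two databases in $\mathscr C$ that have samples of the same nested $k'$-type receive the same answer.*
* *(c) It is definable on $\mathscr C$ in $\mathrm{FO}(<,\tau)$.*

**Proof.** *(a)⇒(b):* Let $\varphi$ define the query, and choose $\psi,L,k'$ as above. By (4) and invariance, the answer on $\mathcal A\in\mathscr C$ is the truth value of $\psi$ on the $L$-picture of any sample of $\mathcal A$. Now apply Proposition 7.3.

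*(b)⇒(c):* By (b), the answer depends only on the value of the order-definable function $\nu$ from Proposition 5.3.

*(c)⇒(a)* is immediate. ∎

## 9 Conclusion and Open Questions

We have lifted the natural generic collapse from finite databases to topological queries on tame spatial databases of any dimension. In particular, first-order logic expresses the same topological queries on semi-algebraic databases over each of
$$\langle\mathbb R,<\rangle,\qquad\langle\mathbb R,<,+\rangle,\qquad\langle\mathbb R,<,+,\times\rangle,\qquad\langle\mathbb R,<,+,\times,\exp\rangle .$$
The same is true on semi-linear databases. Moreover, each of these queries is defined by an order sentence that remains topological on all tame databases.

**Open questions.** Theorem 8.1 tells which topological queries are first-order definable. It does not provide a language in which every sentence is automatically topological, as the cone logic of [KV99, BKLVW06] does for one closed planar set. Is there, in general, a decidable set of sentences that defines exactly the topological first-order queries? By Corollary 3.5, the answer concerns the same class of queries for all the structures listed above.

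We have also made no attempt to bound the size of $\varphi'$. How much more succinct can a topological query become when arithmetic is available?

Finally, our databases consist of sets of points. Does the collapse extend to semi-algebraic *relations between* points, that is, to subsets of $(\mathbb R^n)^q$ on which homeomorphisms act diagonally?
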